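\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Off-diagonal Erd\H{o}s-Hajnal Bounds for Forests and Long Holes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Gy\'arf\'as and Sumner conjectured that, for every forest $T$, the chromatic number of a graph with no induced copy of $T$ is bounded by a function of its clique number $\omega$. We prove that a quasi-polynomial bound holds up to a factor $n^{\eps}$, where $n$ is the number of vertices. In particular, such a graph has a stable set of size $n^{1-\eps}$ or a clique of size $2^{\delta\sqrt{\log n}}$. The bound becomes polynomial in $\omega$ when the complement of a forest is also forbidden, and the same polynomial form holds for graphs with no long hole and no long anti-hole.
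\end{abstract}

\section{Introduction}

Throughout, $G$ is a graph on $n$ vertices with clique number $\omega(G)$ and chromatic number $\chi(G)$. Classes of graphs are closed under induced subgraphs, $H$-\emph{free} means with no induced copy of $H$, and $\log$ is the binary logarithm. A class has the \emph{Erd\H{o}s-Hajnal property} if its members have cliques or stable sets of size $n^c$, for some $c>0$. Erd\H{o}s and Hajnal~\cite{EH} conjectured this property for $H$-free graphs and proved the bound $2^{c\sqrt{\log n}}$, which was later raised to $2^{c\sqrt{\log n\log\log n}}$~\cite{BNSS}. The conjecture was recently proved for paths~\cite{HZZ,NPath}.

More is true when a graph and a complement are both forbidden. A class has the \emph{strong Erd\H{o}s-Hajnal property} if, for some $c>0$, each member with $n\ge2$ has two disjoint sets of at least $cn$ vertices with all possible edges or no edges between them. This was established for paths and anti-paths by Bousquet, Lagoutte and Thomass\'e~\cite{BLT}, and for long holes and anti-holes by Bonamy, Bousquet and Thomass\'e~\cite{BBT}. (A \emph{hole} is an induced cycle on four or more vertices, and an \emph{anti-hole} is its complement.) Chudnovsky, Scott, Seymour and Spirkl~\cite{PP} proved it whenever a forest and the complement of a forest are forbidden.

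As noted in~\cite{BBT}, the Erd\H{o}s-Hajnal property follows from any bound on $\chi$ that is polynomial in $\omega$. Such a bound says much more, since it gives an almost linear stable set as soon as the cliques are small. The Gy\'arf\'as-Sumner conjecture~\cite{G75,Sum} asks for some bound on $\chi$ in terms of $\omega$ when a forest is forbidden, and it is open. A polynomial bound is known for the five-vertex path~\cite{NP5} and a quasi-polynomial one for the six-vertex path~\cite{HZZ6}. Graphs with no long hole have $\chi$ bounded in terms of $\omega$~\cite{CSS}, but the proof gives a very large function. For arbitrary forests, Nguyen, Scott and Seymour~\cite{NSS} found stable sets of size $n^{1-\eps}$ provided that $\omega\le\delta\log\log n$; see also the recent work of Tomon~\cite{Tom} on almost linear bounds in degree-bounded classes. Our first result allows far larger cliques.

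\begin{theorem}\label{thm:forest}
For every forest $T$ and every $\eps>0$, there exists $C$ such that every $T$-free graph $G$ satisfies
\[\chi(G)\le n^{\eps}\,\omega(G)^{C\log\omega(G)}.\]
\end{theorem}

Thus, for some $\delta=\delta(T,\eps)>0$, every $T$-free graph has a stable set of size $n^{1-\eps}$ or a clique of size $2^{\delta\sqrt{\log n}}$. The second outcome is the original bound of Erd\H{o}s and Hajnal, while the first is almost linear. Raising the exponent $1/2$ of $\log n$ would improve on~\cite{BNSS} for all forests. Our second result turns the strong Erd\H{o}s-Hajnal property into a polynomial bound.

\begin{theorem}\label{thm:poly}
Let $\mathcal C$ be a class with the strong Erd\H{o}s-Hajnal property, which omits some forest or omits all sufficiently long holes. For every $\eps>0$, there exists $d$ such that every $G\in\mathcal C$ satisfies $\chi(G)\le n^{\eps}\omega(G)^d$.
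\end{theorem}

By~\cite{BBT}, this applies to graphs with no hole or anti-hole of length at least $\ell$. These graphs therefore have a stable set of size $n^{1-\eps}$ or a clique of size $n^{\delta}$, and also a clique of size $n^{1-\eps}$ or a stable set of size $n^{\delta}$. For finitely many forbidden graphs we obtain a characterization.

\begin{corollary}\label{cor:finite}
Let $\mathcal C$ be the class defined by forbidding the members of a finite family $\mathcal F$ as induced subgraphs. The following are equivalent:
\begin{itemize}
\item $\mathcal F$ contains a forest and the complement of a forest.
\item For every $\eps>0$, there exists $d$ such that every $G\in\mathcal C$ satisfies both $\chi(G)\le n^\eps\omega(G)^d$ and $\chi(\overline G)\le n^\eps\omega(\overline G)^d$.
\end{itemize}
\end{corollary}

We do not know how to remove the factor $n^\eps$ from these statements. For forests, doing so would prove the Gy\'arf\'as-Sumner conjecture. For long holes and anti-holes, polynomial $\chi$-boundedness is left open.

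The following sections prove both theorems together. We show that in a smallest counterexample, neither the degrees nor the components can be made much smaller by passing to a large subset. If such a graph is fairly dense, we can halve its clique number. If it is sparse, we find a part whose vertices have almost private neighbors outside it, and we use induction on the forbidden tree. Lowering the maximum degree until a tree can be embedded is the strategy of~\cite{NSS}, and the use of a leaf comes from~\cite{NSS4}. Alternating between separators and complete pairs is how Fox and Pach~\cite{FP} color intersection graphs.

\section{Robust sets}

In this section and the next, $\mathcal G$ is either the class of $T$-free graphs for a tree $T$ with at least two vertices, or the class of graphs with no hole of length at least $\ell$. Every forest is an induced subgraph of a tree, so trees are enough for our purposes.

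A set of vertices is \emph{$\theta$-thin} if it induces a subgraph of maximum degree at most $\theta$. A nonempty set $A$ is \emph{$(x,\theta)$-robust} if it has no $\theta$-thin subset of size at least $x|A|$. For $x\le1$, this forces $|A|>\theta$. We write $N[X]$ for the set of vertices at distance at most one from $X$.

The first lemma is a known form of the path argument of Gy\'arf\'as~\cite{G87} (compare~\cite{BBT,CPPT}).

\begin{lemma}\label{lem:sep}
If $G$ has no hole of length at least $\ell$, then there is a set $X$ of at most $\ell$ vertices such that every component of $G\setminus N[X]$ has at most $n/2$ vertices.
\end{lemma}

\begin{proof}
Call a component \emph{big} if it has more than $n/2$ vertices. We may assume that $G$ has a big component $C_0$, and we pick $v_1\in C_0$. As long as $G\setminus N[\{v_1,\dots,v_i\}]$ has a big component $C_i$, choose $v_{i+1}\in C_{i-1}\setminus C_i$ with a neighbor in $C_i$. This vertex is adjacent to $v_i$, and we get an induced path. Say that the process ends with $v_m$, and let $X$ consist of the last $\min(\ell,m)$ vertices of the path.

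Assume that $G\setminus N[X]$ has a big component $C$. Then $m>\ell$, and $C$ meets $C_{m-1}$ without being contained in it. So some $z\in C\setminus C_{m-1}$ has a neighbor in $C_{m-1}$. This vertex has a neighbor $v_j$, and the largest such $j$ is at most $m-\ell$. The path $zv_j\dots v_m$ and a shortest path from $v_m$ to $z$ through $C_{m-1}$ form a hole of length more than $\ell$, a contradiction.
\end{proof}

We now show that if thin sets are easy to find inside neighborhoods, then they are easy to find in the whole graph.

\begin{lemma}\label{lem:local}
For every $\eps>0$, there exist $r\ge1$ and $c\in(0,1)$ with the following property. Let $G\in\mathcal G$ be nonempty, $0<x\le1$ and $1\le\theta\le\Delta$. Assume that $\Delta$ is at least the maximum degree of $G$ if a tree is forbidden, and that $\Delta\ge n$ if long holes are forbidden. If no neighborhood of a vertex contains an $(x,\theta)$-robust set, then $G$ has a $(\theta/c)$-thin set of size at least $c\,x^r(\theta/\Delta)^\eps n$.
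\end{lemma}

\begin{proof}
We begin with holes. Let $J=\lceil\log(\Delta/\theta)\rceil$. In each of $J$ rounds, apply Lemma~\ref{lem:sep} to every component of the remaining graph and delete the set $N[X]$ from it. The components left at the end have at most $\theta$ vertices. The vertices deleted in one round can be split into $\ell$ stable sets and $\ell$ further sets, each a union of subsets of neighborhoods with no edges between them. So $V(G)$ is split into $2\ell J+1$ sets, and each has a $\theta$-thin subset containing at least a fraction $x$ of it. This gives the result with $r=1$.

Now assume that $G$ is $T$-free, and let $h=|V(T)|$. Put $P_0=0$, $L_j=hP_{j-1}+1$ and $P_j=P_{j-1}+L_j$. Let $r=P_{h-1}$, $\eta=\eps/h$ and $q=(4r)^{-r}$. Choose $\gamma\in(0,1)$ with $(2\gamma)^\eta<q/2$. Let $b=(\gamma/4)^r/2$ and $c=\min(\gamma/r,b^h)$.

Assume that the required thin set does not exist. We construct nonempty sets $V(G)=S_0\supseteq S_1\supseteq\dots\supseteq S_{h-1}$ and, for each $j\ge1$, a list of $L_j$ subsets of $S_{j-1}\setminus S_j$, said to have \emph{level} $j$. They will satisfy the following.
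\begin{enumerate}
\item[(a)] If $U$ has level $j$, then every $v\in S_j$ has exactly one neighbor $U(v)$ in $U$. The vertices of $S_j$ with a given value of $U(v)$ form a \emph{$U$-class}, and every $U$-class is $\theta$-thin.
\item[(b)] If $v\in S_j$ and $U'$ has level less than $j$, then the $L_j$ vertices $U(v)$ with $U$ of level $j$ lie in distinct $U'$-classes.
\item[(c)] $|S_j|\ge b^jx^{P_j}(\theta/\Delta)^{j\eta}n$.
\end{enumerate}

Suppose that $S_{j-1}$ is defined. For $S\subseteq S_{j-1}$, let $D(S)$ be the larger of $\theta$ and the maximum degree of $G[S]$. Choose $S$ maximizing $|S|/D(S)^\eta$, and write $D=D(S)$. Then $|S|\ge(\theta/\Delta)^\eta|S_{j-1}|$. By (c), the set $S$ is too large to be $(\theta/c)$-thin. Hence $D>\theta/c$, and so $r\theta\le\gamma D$.

The classes defined so far give at most $r$ partitions of $S$. Say that $v\in S$ is \emph{spread} if, whenever we list at most $r$ classes from each partition, $v$ has more than $\gamma D$ neighbors in $S$ outside the listed classes. We claim that at least half of the vertices of $S$ are spread. If not, fix a witnessing list for every vertex that is not spread, and select each class independently with probability $1/(2r)$. Keep a non-spread vertex if all classes containing it are selected and no other class of its list is selected. This happens with probability at least $q$, so for some outcome we keep at least $q|S|/2$ vertices. A kept vertex has at most $r\theta$ neighbors in its own classes, no kept neighbor in the other classes of its list, and at most $\gamma D$ further neighbors. Thus the kept set is $2\gamma D$-thin. Since $(2\gamma)^\eta<q/2$, this contradicts the choice of $S$.

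Choose the $L_j$ sets of level $j$ one after another, each containing every vertex of $S$ independently with probability $1/(2D)$. Let $v$ be spread. When a set $U$ is chosen, more than $\gamma D$ neighbors of $v$ avoid all classes containing the previous values $U(v)$ of level $j$. With probability at least $\gamma/4$, the set $U$ contains one of these neighbors, no other neighbor of $v$, and not $v$ itself. So for some outcome, at least $b|S|$ vertices succeed in all $L_j$ steps. For each of the $L_j$ new partitions in turn, replace every class of the successful vertices by a $\theta$-thin subset containing at least a fraction $x$ of it. This is possible because a class lies in a neighborhood. The remaining vertices form $S_j$, and (a), (b) and (c) hold.

We finally embed $T$. Order its vertices so that each one after the first has exactly one earlier neighbor, its parent. We choose images $v_1,\dots,v_h$ such that $v_1,\dots,v_i$ belong to $S_{h-i}$ and lie in distinct $U$-classes for every $U$ of level at most $h-i$. Take any $v_1\in S_{h-1}$. To choose $v_i$, let $j=h-i+1$ and let $p$ be the image of its parent. For every $U$ of level $j$, the vertex $U(p)$ is outside $S_j$, and by (a) its only neighbor among $v_1,\dots,v_{i-1}$ is $p$. By (b), at most $hP_{j-1}<L_j$ of these candidates share a class of lower level with one of $v_1,\dots,v_{i-1}$. Any other candidate can serve as $v_i$. We obtain an induced copy of $T$, a contradiction.
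\end{proof}

\section{Dense sets}

A set $F$ is \emph{$y$-dense} if each of its vertices is non-adjacent to at most $y|F|$ other vertices of $F$. We use two standard facts. Szemer\'edi's regularity lemma~\cite{Sz} says that, for every $\eta>0$, each large graph has an equitable partition into a bounded number of parts, at least $1/\eta$ of them, in which all but a fraction $\eta$ of the pairs are $\eta$-regular. The induced embedding lemma~\cite{AFKS} says that, if $\eta$ is small in terms of $h$ and $\tau$, then any $h$ large sets that are pairwise $\eta$-regular with densities in $[\tau,1-\tau]$ induce every graph on $h$ vertices. The end of the next proof follows R\"odl~\cite{Rodl}.

\begin{lemma}\label{lem:dense}
Let $K\ge1$ and $y>0$. For every sufficiently large $\sigma$, there exists $\delta>0$ such that every $(1/\sigma,|A|/\sigma^K)$-robust set $A$ in a graph of $\mathcal G$ contains a $y$-dense set of size at least $\delta|A|$.
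\end{lemma}

\begin{proof}
A single vertex is $y$-dense, so we may assume that $|A|$ is large. We first prove by induction on $j$ that, for every $K$ and all large $\sigma$, every large enough such set $A$ contains at least $\delta_j|A|^j$ ordered cliques of size $j$, where $\delta_j>0$ depends only on $\mathcal G,j,K,\sigma$. The case $j=1$ is clear.

Take $r,c$ from Lemma~\ref{lem:local} with $\eps=1/(4K+4)$. Put $\Delta=|A|$, $\theta=|A|/\sigma^{K+1}$ and $x=\sigma^{-1/(4r)}$. Let $B$ be the set of $u\in A$ whose neighborhood in $A$ contains no $(x,\theta)$-robust set. If $|B|\ge|A|/2$, then Lemma~\ref{lem:local} applied to $G[B]$ gives a $(\theta/c)$-thin set of size at least $c\sigma^{-1/2}|A|/2$. For large $\sigma$, this contradicts the robustness of $A$. So at least half of the vertices $u\in A$ have an $(x,\theta)$-robust set $A_u\subseteq A$ in their neighborhood. We have $|A_u|>\theta$, and $A_u$ is $(1/\sigma',|A_u|/\sigma'^{K'})$-robust for $\sigma'=1/x$ and $K'=4r(K+1)$. Applying the induction hypothesis to each $A_u$ proves the claim.

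Let $H\notin\mathcal G$ have $h$ vertices, and let $y'=y/12$, where we may assume $y<1$. Let $p=\lceil1/y'\rceil$, and let $j$ be the Ramsey number $R(h,p)$. Put $\tau=\min(y',\delta_j/(2j^2))$, and take an $\eta$-regular partition of $A$ with $\eta$ small. At most $j^2(4\eta+\tau)|A|^j<\delta_j|A|^j$ ordered cliques of size $j$ use an edge inside a part, in an irregular pair, or in a pair of density below $\tau$. Hence some $j$ parts are pairwise regular with densities at least $\tau$. No $h$ of them have all densities at most $1-y'$, since $G$ is $H$-free. So some $p$ of them have all densities above $1-y'$. In their union $W$, a vertex has on average at most $3y'|W|$ non-neighbors. Deleting those with more than $6y'|W|$ leaves a $y$-dense set of size at least $|W|/2$.
\end{proof}

For $0<\beta\le1/2$, say that $G$ is \emph{$(y,\beta)$-halvable} if every $y$-dense set $F$ with $|F|\ge1/\beta$ has a subset $X$ with $|X|\ge\beta|F|$ and $\omega(X)\le\omega(F)/2$. This property passes to induced subgraphs. It is the only place where the proofs of our two theorems differ.

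\begin{lemma}\label{lem:strong}
If $\mathcal C$ has the strong Erd\H{o}s-Hajnal property, then there exist $y,\beta>0$ such that every graph of $\mathcal C$ is $(y,\beta)$-halvable.
\end{lemma}

\begin{proof}
Let $\beta\le1/2$ be a constant for the strong Erd\H{o}s-Hajnal property, and let $y=\beta/2$. In a $y$-dense set $F$, any two disjoint sets of size at least $\beta|F|$ are joined by an edge. So some two such sets are completely joined, and one of them has clique number at most $\omega(F)/2$.
\end{proof}

Without this property, we can still halve the clique number at a cost polynomial in $\omega$. We need two lemmas. The first is due to Erd\H{o}s and Hajnal~\cite{EH}.

\begin{lemma}\label{lem:eh}
Let $H$ have $h\ge2$ vertices and let $0<z<1/2$. Every $H$-free graph on $m\ge h$ vertices has disjoint sets $A,B$ of size at least $z^hm/(2h^2)$ such that either every vertex of $A$ has at most $z|B|$ neighbors in $B$, or every vertex of $A$ has at most $z|B|$ non-neighbors in $B$.
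\end{lemma}

\begin{proof}
Take $h$ disjoint candidate sets of size at least $m/(2h)$, one for each vertex of $H$. Embed the vertices in turn. At each step, choose a candidate that has the required adjacency to more than a fraction $z$ of every later set, and shrink those sets accordingly. At some step there is no such candidate. Then at least a fraction $1/h$ of the current set fails for the same later set.
\end{proof}

The second is a partite variant of the Sauer-Shelah lemma. A \emph{transversal} of sets $\Sigma_1,\dots,\Sigma_k$ consists of one vertex from each. A set $B$ \emph{shatters} a transversal if all $2^k$ patterns of adjacency to it occur among the vertices of $B$.

\begin{lemma}\label{lem:shatter}
Let $\Sigma_1,\dots,\Sigma_k,B$ be disjoint sets with $1\le|\Sigma_i|\le M$ for all $i$. If $B$ shatters no transversal, then it can be partitioned into at most $(3M)^{k^2}$ parts such that, for each part, there is an $i$ for which all its vertices have the same neighbors in $\Sigma_i$.
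\end{lemma}

\begin{proof}
We use induction on $k$. For $k=1$, one part suffices. Let $k\ge2$, and call a subset of $B$ \emph{rich} if it shatters a transversal of $\Sigma_2,\dots,\Sigma_k$. By induction, we may assume that $B$ is rich. Order $\Sigma_1$, and let $\mathcal Q_j$ partition $B$ according to adjacency to the first $j$ vertices of $\Sigma_1$.

Two distinct parts of $\mathcal Q_j$ are separated by a vertex of $\Sigma_1$, so they cannot shatter the same transversal of $\Sigma_2,\dots,\Sigma_k$. Hence $\mathcal Q_j$ has at most $M^{k-1}$ rich parts. Every vertex of $B$ lies either in a rich part of the last partition, or in a non-rich part obtained by splitting a rich one. There are at most $2M^k$ parts of the second kind, and we apply the induction hypothesis to each. The total is at most $M^{k-1}+2M^k(3M)^{(k-1)^2}\le(3M)^{k^2}$.
\end{proof}

\begin{lemma}\label{lem:halve}
For every bipartite graph $H$, there exist $y,C>0$ such that every $H$-free graph $G$ with $\omega(G)\ge2$ is $(y,\omega(G)^{-C})$-halvable.
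\end{lemma}

\begin{proof}
Let $h=|V(H)|$, which we may assume is at least $2$, and let $y=1/(8h)$. Let $x=\min(x_0,1/(2\omega(G)))$, where $x_0>0$ is small in terms of $h$, and let $a$ be large in terms of $h$. Consider a $y$-dense set $F$ of size $m\ge x^{-a}$. Call a pair $(A,B)$ of disjoint subsets of $F$ \emph{good} if both have size at least $x^am$ and every vertex of $A$ has at most $x|B|$ non-neighbors in $B$.

It suffices to find a good pair. Indeed, a maximum clique of $A$ then has at least $|B|/2$ common neighbors in $B$. Either $A$ or this set of common neighbors has clique number at most $\omega(F)/2$, and $x^a/2\ge\omega(G)^{-C}$ for a suitable $C$. So assume that there is no good pair.

Apply Lemma~\ref{lem:eh} $h$ times with $z=x^5$, starting in a set of $\lfloor m/4\rfloor$ vertices of $F$. Each time, set $B$ aside and continue inside $A$. The second outcome would give a good pair. We therefore get disjoint sets $A_1,\dots,A_h$, each of size at least $x^{a/2}m$, such that for $i<j$ every vertex of $A_j$ has at most $z|A_i|$ neighbors in $A_i$. Let $B$ be the set of all other vertices of $F$ that are adjacent to at least half of each $A_i$. Since $F$ is $y$-dense, $|B|\ge3m/4-2hym=m/2$.

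Let $M=\lceil x^{-2}\rceil$, and let $\Sigma_i$ consist of $M$ independent uniform samples from $A_i$. Call $(b,b')\in B^2$ \emph{bad} if, for some $i$, the vertices $b,b'$ have the same neighbors in $\Sigma_i$ but their neighborhoods differ on more than $x|A_i|/2$ vertices of $A_i$. The expected number of bad pairs is at most $he^{-1/(2x)}|B|^2$. The probability of an edge between two of the samples is at most $h^2M^2z<1/2$. So we can fix samples with no edges between them and with at most $2he^{-1/(2x)}|B|^2$ bad pairs.

Let $\mu=(2M)^{-h}/2$. While some pattern on some transversal is realized by at least one but fewer than $\mu|B|$ of the remaining vertices of $B$, delete these vertices. At least $|B|/2$ vertices survive, and we call their set $B^*$.

Suppose that $B^*$ shatters a transversal. The transversal is stable, and we use it for one side of $H$. For the vertices on the other side, we can choose disjoint candidate sets of size at least $x^{a/2}m$ realizing the required patterns. Go through these sets in order, choosing in each a vertex that is non-adjacent to more than a fraction $x$ of every later set, and shrinking the later sets to its non-neighbors. Such a vertex exists: the sets keep at least $x^{a/2+h}m$ vertices, and since there is no good pair, fewer than $hx^am$ candidates fail. This gives an induced copy of $H$, a contradiction.

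By Lemma~\ref{lem:shatter}, there is thus a set $P\subseteq B^*$ of size at least $(3M)^{-h^2}|B|/2$ whose vertices have the same neighbors in some $\Sigma_i$. As $x$ is small, there are at most $|P|^2/2$ bad pairs. So for some $b\in P$, the set $P'$ of all $b'\in P$ such that $(b,b')$ is not bad has size at least $|P|/2$. Then $(P',N(b)\cap A_i)$ is a good pair, a contradiction.
\end{proof}

\section{Critical graphs}

The induction on the tree requires a statement that tolerates a few exceptional pairs of vertices. Fix real numbers $0<\eps<1$ and $d,\theta,w\ge1$. A \emph{marked graph} is a pair $(G,Z)$ such that:
\begin{itemize}
\item $G$ has $n\ge\theta$ vertices, and every set of at least $\theta$ vertices has clique number at least $w$;
\item $Z$ is a graph on $V(G)$ with maximum degree at most $\theta$.
\end{itemize}
Let $G-Z$ be obtained by deleting from $G$ the edges that belong to $Z$. Write $\Delta$ for the maximum degree of $G-Z$, write $\omega=\omega(G)$, and put
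\[f(G,Z)=\Big(\frac n\theta\Big)^{\eps}\Big(\frac{\max(\Delta,\theta)}\theta\Big)^{\eps}\Big(\frac{2\omega}w\Big)^{d}.\]
We say that $(G,Z)$ is \emph{tame} if $G-Z$ has a $\theta$-thin set of size at least $n/f(G,Z)$. It is \emph{critical} if it is not tame but its restriction to every proper subset of at least $\theta$ vertices is tame.

\begin{lemma}\label{lem:crit}
A critical marked graph has the following properties.
\begin{enumerate}
\item[(i)] $2\Delta/\theta>(2\omega/w)^d\ge2^d$.
\item[(ii)] Let $\theta\le n'\le n$ and $\theta\le\Delta'\le\Delta$, with $n'\Delta'<n\Delta$. If $(G-Z)[S]$ has maximum degree at most $\Delta'$ and its components have at most $n'$ vertices, then $|S|<(n'\Delta'/(n\Delta))^\eps n$.
\item[(iii)] If $k>1$, then no set $X$ satisfies both $|X|\ge\max(\theta,n/k^d)$ and $\omega(X)\le\omega/k$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $f(G,Z)\ge1$, we have $\Delta>\theta$. Partition $G-Z$ into $\lceil\Delta/\theta\rceil\le2\Delta/\theta$ parts with as few edges inside the parts as possible. Every part is $\theta$-thin, and (i) follows.

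For (ii), let $f'=(n'\Delta'/(n\Delta))^\eps f(G,Z)$, which is at least $1$. Each component of $(G-Z)[S]$ either has fewer than $\theta$ vertices or is a proper subset on which the marked graph is tame. In both cases, it has a $\theta$-thin subset containing at least a fraction $1/f'$ of it. The union of these subsets is $\theta$-thin, so $|S|/f'<n/f(G,Z)$.

For (iii), such a set $X$ would be a proper subset on which $f$ is at most $f(G,Z)/k^d$. It would contain a $\theta$-thin set of $G-Z$ of size at least $n/f(G,Z)$.
\end{proof}

An induced copy of a tree in $G$ is \emph{clean} if no two of its vertices are adjacent in $Z$. The next lemma is the main step.

\begin{lemma}\label{lem:main}
Let $T_0$ and $T$ be trees, $y>0$ and $0<\eps<1$. There exists $C$ such that the following holds for all $0<\beta\le1/2$ and $\theta,w\ge1$, with $d=C\log(1/\beta)$. If $(G,Z)$ is a marked graph with no clean copy of $T$, and $G$ is $T_0$-free and $(y,\beta)$-halvable, then $(G,Z)$ is tame.
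\end{lemma}

\begin{proof}
We use induction on $|V(T)|$. The statement is vacuous if $T$ or $T_0$ has one vertex. Let $T'$ be obtained from $T$ by deleting a leaf. Take $r,c$ from Lemma~\ref{lem:local} for $T_0$ and $\eps/2$. Let $C'$ be the constant given by induction for $T'$ and $\eps'=\eps/(32r)$. We choose $C_1\ge32rC'/\eps^2$ large, and then $C$ much larger, both independently of $\beta,\theta,w$.

If the lemma fails, there is a critical counterexample $(G,Z)$. By Lemma~\ref{lem:crit}(i), we have $\Delta/\theta>\beta^{-C}/2$, and $G$ has maximum degree at most $2\Delta$. For $s\ge1$, an \emph{$s$-cluster} is a set of at most $2\Delta$ vertices that is $(s^{-\eps/(4r)},\Delta/s)$-robust in $G$.

\medskip\noindent
\emph{Claim. If $s$ exceeds a suitable constant and $s\le\Delta/\theta$, then every set $S$ of at least $n/2$ vertices contains an $s$-cluster.}

\smallskip
Otherwise, apply Lemma~\ref{lem:local} to $G[S]$, with $2\Delta$ as the degree bound and $\Delta/s$ in place of $\theta$. It gives a $(\Delta/(cs))$-thin set of size at least $(c/4)s^{-3\eps/4}n$. By Lemma~\ref{lem:crit}(ii), this size is less than $(cs)^{-\eps}n$. For large $s$ the two bounds conflict, which proves the claim.

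\medskip\noindent
\emph{Case 1: $n/\Delta\le\beta^{-C_1}$.}
Let $s$ be a large constant, and let $A$ be an $s$-cluster. With $\sigma=s^{\eps/(4r)}$ and $K=8r/\eps$, the set $A$ is $(1/\sigma,|A|/\sigma^K)$-robust, and $|A|>\Delta/s$. By Lemma~\ref{lem:dense}, there is a $y$-dense set of size at least $\delta\Delta$, where $\delta>0$ is a constant. Since $C$ is large, $\beta\delta\Delta\ge\max(\theta,\beta^Cn)$. As $G$ is $(y,\beta)$-halvable, some set of at least $\beta\delta\Delta$ vertices has clique number at most $\omega/2$. Since $\beta^C=2^{-d}$, this contradicts Lemma~\ref{lem:crit}(iii).

\medskip\noindent
\emph{Case 2: $n/\Delta>\beta^{-C_1}$.}
Put
\[t=\min(n/\Delta,\ \Delta/\theta),\qquad s=t^{\eps/2},\qquad \lambda=\frac{\Delta}{48s}.\]
Then $t\ge\beta^{-C_1}\ge2^{C_1}$, so $s$ is large and $\lambda\ge\theta$. By the claim, we can fix a family of disjoint $s$-clusters covering at least $n/2$ vertices.

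A vertex $u$ is \emph{heavy} for a cluster $A$ of this family if $u\notin A$ and $u$ has more than $\lambda$ neighbors in $A$ in the graph $G$. Every vertex is heavy for at most $96s$ clusters. A vertex $v\in A$ is \emph{anchored} if it has a neighbor $u(v)\notin A$ in $G-Z$ that is not heavy for $A$.

We show that in some cluster at least half of the vertices are anchored. If not, the clusters contain at least $n/4$ unanchored vertices. Select each cluster independently with probability $1/(192s)$. Keep an unanchored vertex if its own cluster is selected and no cluster for which it is heavy is selected. For some outcome, we keep at least $n/(1536s)$ vertices. No edge of $G-Z$ joins kept vertices of different clusters, since each end would be heavy for the cluster of the other. So the kept set has components of size at most $2\Delta$ in $G-Z$. By Lemma~\ref{lem:crit}(ii), its size is less than $(2\Delta/n)^\eps n\le2n/s^2$, a contradiction.

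Let $A$ be such a cluster. Define a graph $Z'$ on its anchored vertices by joining each $v$ to every $v'\ne v$ that is a neighbor of $v$ in $Z$, a neighbor of $u(v)$ in $Z$, or a neighbor of $u(v)$ in $G$. Each $v$ is responsible for at most $2\theta+\lambda\le3\lambda$ edges. So there is a set $A'$ of at least $|A|/4$ anchored vertices whose degrees in $Z'$ are at most
\[\theta'=12\lambda=\frac{\Delta}{4s}.\]
Note that $|A'|>\theta'$. Let $w'$ be the least clique number of a subset of $A'$ with at least $\theta'$ vertices. Then $(G[A'],Z'[A'])$ is a marked graph for the parameters $\theta',w'$. It has no clean copy of $T'$. Indeed, if $v$ is the vertex of such a copy at which the deleted leaf should be attached, then adding $u(v)$ gives a copy of $T$ that is clean in $(G,Z)$.

We apply the induction hypothesis with $d'=C'\log(1/\beta)$, and we write $k=\omega/w'$. Since $|A'|\le2\Delta=8s\theta'$, the graph $G[A']-Z'$ has a $\theta'$-thin set of size at least
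\[\frac{|A|}{4(8s)^{2\eps'}(2k)^{d'}}.\]
In $G$, this set is $2\theta'$-thin, and $2\theta'<\Delta/s$. Since $A$ is an $s$-cluster, its size is less than $s^{-\eps/(4r)}|A|$. As $s$ is large and $2\eps'=\eps/(16r)$, we deduce that
\[(2k)^{d'}\ge s^{\eps/(8r)}=t^{\eps^2/(16r)}.\]
Let $d_1=C_1\log(1/\beta)$. The choice of $C_1$ gives $(2k)^{d_1}\ge t^2$. We also have $t\ge2^{d_1}$, and therefore $k^{d_1}\ge t$.

By the definition of $w'$, some set $X$ has $\omega(X)=\omega/k$ and $|X|\ge\theta'\ge\Delta/t\ge\theta$. If $t=n/\Delta$, then $|X|\ge n/t^2\ge n/k^{2d_1}\ge n/k^d$, contrary to Lemma~\ref{lem:crit}(iii). If $t=\Delta/\theta$, we use $w\le\omega(X)$ to get $(2\omega/w)^d\ge(2k)^d\ge2t$, contrary to Lemma~\ref{lem:crit}(i).
\end{proof}

For long holes the sparse case cannot occur, and no marking is needed.

\begin{lemma}\label{lem:holes}
Let $\ell\ge4$, $y>0$ and $0<\eps<1$. There exists $C$ such that the following holds for all $0<\beta\le1/2$, with $d=C\log(1/\beta)$ and $\theta=w=1$. If a nonempty graph $G$ is $(y,\beta)$-halvable and has no hole of length at least $\ell$, then $(G,\emptyset)$ is tame.
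\end{lemma}

\begin{proof}
Take a critical counterexample. By Lemma~\ref{lem:crit}(i), we have $\Delta>\beta^{-C}/2$. Lemmas~\ref{lem:sep} and~\ref{lem:crit}(ii) give $n-\ell(\Delta+1)<2^{-\eps}n$, so $n/\Delta$ is bounded by a constant. Let $\sigma$ be a large constant. By Lemma~\ref{lem:crit}(ii), every set of at least $n/\sigma$ vertices has maximum degree more than $\Delta/\sigma^{1/\eps}\ge n/\sigma^{1+1/\eps}$. Lemma~\ref{lem:dense} therefore gives a $y$-dense set of size at least $\delta n$, for a constant $\delta>0$. For large $C$ we have $\beta\delta n\ge\max(1,n/2^d)$. Halving the clique number of this set contradicts Lemma~\ref{lem:crit}(iii).
\end{proof}

We can now state the result from which both theorems follow.

\begin{theorem}\label{thm:reduction}
Let $\mathcal G$ be the class of graphs excluding a given forest, or the class of graphs with no hole of length at least $\ell$. For all $y,\eps>0$, there exists $C$ such that, for every $0<\beta\le1/2$, every $(y,\beta)$-halvable graph $G\in\mathcal G$ satisfies
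\[\chi(G)\le n^\eps\omega(G)^{C\log(1/\beta)}.\]
\end{theorem}

\begin{proof}
We may assume that $\eps<1$, that $\omega=\omega(G)\ge2$, and that the forest, if there is one, is a tree $T_0$. Apply Lemma~\ref{lem:main} with $T=T_0$, $Z=\emptyset$ and $\theta=w=1$, or apply Lemma~\ref{lem:holes}, with $\eps/3$ in place of $\eps$. At least half of the vertices of a $1$-thin set form a stable set. So every induced subgraph of $G$ has a stable set containing at least a fraction $1/\rho$ of its vertices, where $\rho=2n^{2\eps/3}(2\omega)^d$. Removing such sets one at a time gives $\chi(G)\le\rho\ln n+1$. This is at most $n^\eps\omega^{C\log(1/\beta)}$ for a large enough $C$.
\end{proof}

Forests are bipartite, so Theorem~\ref{thm:forest} follows from Lemma~\ref{lem:halve} and Theorem~\ref{thm:reduction}, the case $\omega(G)=1$ being trivial. Theorem~\ref{thm:poly} follows from Lemma~\ref{lem:strong} and Theorem~\ref{thm:reduction}.

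\begin{proof}[Proof of Corollary~\ref{cor:finite}]
If $\mathcal F$ contains a forest and the complement of a forest, then $\mathcal C$ has the strong Erd\H{o}s-Hajnal property by~\cite{PP}. We apply Theorem~\ref{thm:poly} to $\mathcal C$ and to the class of its complements.

Conversely, assume that $\mathcal F$ contains no forest. Erd\H{o}s~\cite{Erd} proved that, for every $g$, there are $\delta>0$ and arbitrarily large graphs with girth more than $g$ and no stable set of size $n^{1-\delta}$. For large $g$, these graphs belong to $\mathcal C$, have clique number $2$, and have chromatic number at least $n^\delta$. So the first inequality fails for $\eps<\delta$. By taking complements, the second inequality fails if $\mathcal F$ contains no complement of a forest.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AFKS} N. Alon, E. Fischer, M. Krivelevich and M. Szegedy. Efficient testing of large graphs. \emph{Combinatorica} 20, 2000.
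\bibitem{BBT} M. Bonamy, N. Bousquet and S. Thomass\'e. The Erd\H{o}s-Hajnal conjecture for long holes and antiholes. \emph{SIAM J. Discrete Math.} 30, 2016.
\bibitem{BLT} N. Bousquet, A. Lagoutte and S. Thomass\'e. The Erd\H{o}s-Hajnal conjecture for paths and antipaths. \emph{J. Combin. Theory Ser. B} 113, 2015.
\bibitem{BNSS} M. Buci\'c, T. Nguyen, A. Scott and P. Seymour. Induced subgraph density. I. A loglog step towards Erd\H{o}s-Hajnal. \emph{Int. Math. Res. Not.}, 2024.
\bibitem{CPPT} M. Chudnovsky, M. Pilipczuk, M. Pilipczuk and S. Thomass\'e. Quasi-polynomial time approximation schemes for the maximum weight independent set problem in $H$-free graphs. \emph{SIAM J. Comput.} 53, 2024.
\bibitem{CSS} M. Chudnovsky, A. Scott and P. Seymour. Induced subgraphs of graphs with large chromatic number. III. Long holes. \emph{Combinatorica} 37, 2017.
\bibitem{PP} M. Chudnovsky, A. Scott, P. Seymour and S. Spirkl. Pure pairs. I. Trees and anticomplete pairs. \emph{Adv. Math.} 375, 2020.
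\bibitem{Erd} P. Erd\H{o}s. Graph theory and probability. \emph{Canad. J. Math.} 11, 1959.
\bibitem{EH} P. Erd\H{o}s and A. Hajnal. Ramsey-type theorems. \emph{Discrete Appl. Math.} 25, 1989.
\bibitem{FP} J. Fox and J. Pach. Coloring $K_k$-free intersection graphs of geometric objects in the plane. \emph{European J. Combin.} 33, 2012.
\bibitem{G75} A. Gy\'arf\'as. On Ramsey covering-numbers. In \emph{Infinite and Finite Sets}, North-Holland, 1975.
\bibitem{G87} A. Gy\'arf\'as. Problems from the world surrounding perfect graphs. \emph{Zastos. Mat.} 19, 1987.
\bibitem{HZZ6} S. Huang, Y. Zhou and Y. Zhou. A quasi-polynomial $\chi$-bound for $P_6$-free graphs. arXiv:2610.33407.
\bibitem{HZZ} S. Huang, Y. Zhou and Y. Zhou. The Erd\H{o}s-Hajnal property for paths. arXiv:2611.01963.
\bibitem{NPath} T. Nguyen. Erd\H{o}s-Hajnal for excluding paths. arXiv:2610.24887.
\bibitem{NP5} T. Nguyen. Polynomial $\chi$-boundedness for excluding $P_5$. arXiv:2512.24907.
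\bibitem{NSS4} T. Nguyen, A. Scott and P. Seymour. Induced subgraph density. IV. New graphs with the Erd\H{o}s-Hajnal property. arXiv preprint, 2023.
\bibitem{NSS} T. Nguyen, A. Scott and P. Seymour. Trees and near-linear stable sets. arXiv preprint, 2024.
\bibitem{Rodl} V. R\"odl. On universality of graphs with uniformly distributed edges. \emph{Discrete Math.} 59, 1986.
\bibitem{Sum} D. P. Sumner. Subtrees of a graph and the chromatic number. In \emph{The Theory and Applications of Graphs}, Wiley, 1981.
\bibitem{Sz} E. Szemer\'edi. Regular partitions of graphs. In \emph{Probl\`emes combinatoires et th\'eorie des graphes}, CNRS, 1978.
\bibitem{Tom} I. Tomon. Independent sets in degree-bounded graphs. arXiv:2611.41156.
\end{thebibliography}

\end{document}
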